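\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ent}[1]{\mathbf{H}[#1]}
\newcommand{\I}[1]{\mathbf{I}[#1]}
\newcommand{\dist}[2]{\operatorname{d}[#1;#2]}

\begin{document}

\title{On Marton's conjecture with errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a version of the polynomial Freiman--Ruzsa theorem that tolerates errors in the Hamming metric. If $f\colon\F_2^n\to\F_2^m$ is additive up to $r$ wrong coordinates for a proportion $1/K$ of pairs, then it is within distance $O(r)$ of a linear map at a proportion $(2K)^{-O(1)}$ of points. The constants do not depend on $r$, $m$ or $n$.
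\end{abstract}

\maketitle

\section{Introduction}

This paper establishes a form of Marton's conjecture (the polynomial Freiman--Ruzsa conjecture in characteristic $2$) in which additive relations are required to hold only up to errors in the Hamming metric. Write $|y|$ for the number of nonzero coordinates of a vector $y$, and put
\[ \partial f(x,y)\coloneqq f(x)+f(y)+f(x+y). \]
The problem we consider is the following.

\begin{question}\label{question}
Is there an absolute constant $C$ with the following property? If $f\colon\F_2^n\to\F_2^m$ satisfies $\P(|\partial f(x,y)|\leq r)\geq 1/K$, then there is a linear map $g\colon\F_2^n\to\F_2^m$ with
\[ \P\bigl(|f(x)+g(x)|\leq Cr\bigr)\geq (2K)^{-C}. \]
\end{question}

\noindent Here $x,y$ are independent and uniform. One can think of $f$ as $m$ Boolean functions which are tested for linearity with the same queries. We are told that one time in $K$ nearly all of the tests succeed, and we want a polynomially dense set of points at each of which nearly all of the functions agree with fixed linear forms.

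The two extreme cases are known. When $K=1$ it suffices to apply the theorem of Blum, Luby and Rubinfeld~\cite{blr} in each coordinate. The case $r=0$ was linked to Marton's conjecture by Samorodnitsky~\cite{sam}; it was obtained with quasipolynomial bounds through the work of Sanders~\cite{sanders}, and with polynomial bounds by Gowers, Green, Manners and Tao~\cite[Corollary 1.5]{ggmt}.

Hamming weight is the rank of a diagonal matrix, so Question~\ref{question} is a diagonal, one percent form of the question of Kazhdan and Ziegler~\cite{kz} on maps that are additive up to bounded rank. We have not seen it in print in exactly this form. The diagonal case of their original question, with domain $\mathbf{Z}$, was settled in~\cite{destv}. The closest earlier result is that of Green and Peluse~\cite[Proposition 1.2]{gp}, who treat the full rank metric and obtain an error of rank $O(r+\log 2K)$ on a set of density $K^{-O(1)}2^{-O(r)}$. The factor $2^{-O(r)}$ does no harm in their inverse theorem for the $U^4$-norm, where $r=O(\log 2K)$. It leaves nothing, however, when one percent of the coordinates may be wrong and $m$ is large.

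The usual way to stop errors from accumulating is to find a subspace in a bounded sumset. The best available bounds for the index of such a subspace are of the shape $\exp(O(\log^2 2K))$~\cite{hkl,prs}. A polynomial bound is the content of the polynomial Bogolyubov conjecture, and Hosseini, Kelley and Lovett~\cite[Theorem 4]{hkl} showed that almost-periodicity of boundedly many convolutions, in total variation, cannot supply one.

We answer Question~\ref{question} without that conjecture. It costs nothing to allow larger alphabets, so let $H=H_1\times\dots\times H_m$ be a product of finite vector spaces over $\F_2$, with $|y|\coloneqq\#\{j:y_j\neq0\}$.

\begin{theorem}\label{main}
The answer to Question~\ref{question} is yes. The same holds, with the same constant, for maps $f\colon\F_2^n\to H$.
\end{theorem}

Most of the paper concerns the following covering form of the result, from which Theorem~\ref{main} is deduced in Appendix~\ref{app-bsg}.

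\begin{theorem}\label{cover}
There is an absolute constant $C_1$ with the following property. Let $f\colon\F_2^n\to H$, and suppose that the range of $\partial f$ is covered by $K$ balls of radius $r$. Then there is a linear map $g$ such that the range of $f+g$ is covered by at most $(2K)^{C_1}$ balls of radius $C_1r$.
\end{theorem}

\noindent Conversely, if the range of $f+g$ is covered by $K$ balls of radius $r$, then that of $\partial f$ is covered by $K^3$ balls of radius $3r$. The two properties are therefore equivalent, up to a power in the number of balls and a constant factor in their radius.

\subsubsection*{An application}
Suppose that a linearity test reads only a random sample of the output coordinates. The case $r=0$ then provides a linear map that depends on the sample. Theorem~\ref{main} provides a single map, at every sampling rate.

\begin{corollary}
Let $I\subseteq\{1,\dots,m\}$ contain each element independently with probability $p$. If $\partial f(x,y)$ vanishes on $I$ with probability at least $1/K$, then there is a linear map $g$ such that $f(x)$ and $g(x)$ agree on $I$ with probability at least $(2K)^{-O(1)}$, uniformly in $p$.
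\end{corollary}

\noindent Indeed, if $0<p<1$, choose $r$ with $(1-p)^r=1/2K$. Then $|\partial f|\leq r$ with probability at least $1/2K$, and the map given by Theorem~\ref{main} agrees with $f$ on $I$ with probability at least $(4K)^{-C}(1-p)^{Cr}$. For $p=1$ take $r=0$, and for $p=0$ there is nothing to prove.

\subsubsection*{Entropy methods}
For random variables $X,Y$ in $\F_2^n$, the entropic Ruzsa distance is $\dist XY\coloneqq\ent{X'+Y'}-\frac12\ent X-\frac12\ent Y$, with $X',Y'$ independent copies. We write $U_V$ for a uniform element of a subspace $V$, always independent of the other variables. Our main external input is the following.

\begin{theorem}[{\cite[Theorem 1.8]{ggmt}}]\label{pfr}
For any $\F_2^n$-valued random variables $X,Y$ there is a subspace $V$ with $\dist X{U_V}\leq 6\dist XY$.
\end{theorem}

In Section~\ref{sec-periodic} we also use the comparison of sums with fibres and the endgame of~\cite{ggmt}. The idea of running these repeatedly, to improve a constant a little at a time, follows our recollection of an argument of Cohen~\cite{cohen} for sets with $|A+A|\leq|A|^{2-\eta}$.

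\subsubsection*{Further remarks}
Our constants are effective but very large. We do not remove the factor $2^{-O(r)}$ for the general rank metric, since Section~\ref{sec-radius} and Lemma~\ref{sketch} both use coordinates. We also rely on the domain being an exact group. Whether there is a similar theorem for arbitrary subsets of the Hamming cube that are rough approximate groups, in the sense of Gowers and Long~\cite{gl}, we do not know.

\subsubsection*{Notation}
Throughout, $G=\F_2^n$ with $n\geq1$, the radius $r\geq0$ is real, and $B(r)\coloneqq\{y\in H:|y|\leq r\}$. We use natural logarithms. Implied constants are absolute unless a subscript indicates otherwise.

\section{Induction on the covering parameters}

Call a subset of $H$ \emph{$(k,r)$-small} if it is covered by at most $e^k$ balls of radius $r$, and call a function $(k,r)$-small if its range is. When small functions are added, their parameters add. Call $f$ \emph{$(k,r)$-linear} if $\partial f$ is $(k,r)$-small. We shall prove Theorem~\ref{cover} by halving both parameters at once.

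\begin{proposition}\label{halve}
There are absolute constants $k_0,C_2$ such that the following holds. If $f\colon G\to H$ is $(k,r)$-linear and $k\geq k_0$, then there is a $(k/2,r/2)$-linear map $f'\colon G\to H$ for which $f+f'$ is $(C_2k,C_2r)$-small.
\end{proposition}

The induction ends when $k$ is bounded. To deal with this case we use the theorem of~\cite{blr}: a map $h$ between finite $\F_2$-spaces with $\P(\partial h\neq0)=\varepsilon<1/6$ differs from some linear map on a proportion at most $2\varepsilon$ of points. In particular the bound $6\varepsilon$ holds whatever the value of $\varepsilon$.

\begin{lemma}\label{base}
If $f$ is $(k,r)$-linear, then $f+g$ is $(O_k(1),O_k(r))$-small for some linear map $g$.
\end{lemma}

\begin{proof}
The centres of the balls span a subspace $\Lambda$ of dimension at most $e^k$, and $\partial f$ takes values in $\Lambda+B(r)$. If some nonzero $t\in\Lambda$ has $|t|\leq4r$, replace $\Lambda$ by a complement of $\langle t\rangle$ in $\Lambda$, and replace $r$ by $5r$. After at most $e^k$ such steps, every nonzero element of $\Lambda$ has weight greater than $4r$.

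Let $\sigma(x,y)$ be the unique point of $\Lambda$ within $r$ of $\partial f(x,y)$. It is symmetric, and $\sigma(0,x)=\sigma(x,x)=\sigma(0,0)$. The identity
\[ \partial f(x,y)+\partial f(x+y,z)+\partial f(y,z)+\partial f(x,y+z)=0 \]
passes to $\sigma$, because the corresponding sum lies in $\Lambda\cap B(4r)$. Hence
\[ (x,s)\oplus(y,t)\coloneqq(x+y,\,s+t+\sigma(x,y)) \]
makes $G\times\Lambda$ into a vector space over $\F_2$, with zero element $(0,\sigma(0,0))$. The projection to $G$ has a linear section $x\mapsto(x,\phi(x))$, and then $\partial\phi=\sigma$.

The map $h\coloneqq f+\phi$ therefore satisfies $|\partial h|\leq r$ everywhere. Applying~\cite{blr} in each coordinate gives a linear $g$ with $\E|(h+g)(y)|\leq6r$. Since
\[ (h+g)(x)=(h+g)(y)+(h+g)(x+y)+\partial h(x,y), \]
averaging over $y$ shows that $|(h+g)(x)|\leq13r$ for every $x$. Thus $f+g$ takes values in $\Lambda+B(13r)$.
\end{proof}

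\begin{proof}[Proof of Theorem~\ref{cover}, given Proposition~\ref{halve}]
Start with $k=\log K$ and apply the proposition until the first parameter falls below $k_0$. Summing two geometric series, we obtain a $(k_0,r)$-linear map $f_*$ such that $f+f_*$ is $(2C_2k,2C_2r)$-small. Now apply Lemma~\ref{base} to $f_*$.
\end{proof}

\section{Plan of the inductive step}

We use two moves. Each improves one parameter by an arbitrarily large factor, at some cost in the other. Their output is of the following kind: a triple of maps $F_1,F_2,F_3\colon V\to H$ on a finite $\F_2$-space $V$ is \emph{$(k,r)$-additive} if
\[ \P_{x,y\in V}\bigl(|F_1(x)+F_2(y)+F_3(x+y)|\leq r\bigr)\geq e^{-k}. \]

\begin{proposition}\label{radius}
For each $\theta>0$ there is $A(\theta)\geq1$ with the following property. If $f\colon G\to H$ is $(k,r)$-linear and $k\geq1$, then there is an $(A(\theta)k,\theta r)$-additive triple on $G$ for which $F_1+f$ is $(0,A(\theta)r)$-small.
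\end{proposition}

\begin{proposition}\label{density}
Let $\theta>0$. If $f\colon G\to H$ is $(k,r)$-linear and $k\geq1$, then there are a subspace $V\leq G$ of codimension $O_\theta(k)$ and a $(\theta k+2,72r)$-additive triple on $V$ for which $F_1+f|_V$ is $(O(k),r)$-small.
\end{proposition}

\noindent It is essential that the factor $72$ does not depend on $\theta$. This lets us choose the strength of the first move before that of the second.

We return from additive triples to almost linear maps by a Balog--Szemer\'edi--Gowers argument, given in Appendix~\ref{app-bsg}.

\begin{lemma}\label{bsg}
There is an absolute constant $C_0\geq1$ such that, if $k\geq1$ and $(F_1,F_2,F_3)$ is $(k,r)$-additive on $V$, then there is a $(C_0k,C_0r)$-linear map $g\colon V\to H$ with $g+F_1$ constant on a set of density at least $e^{-C_0k}$.
\end{lemma}

We also need a standard covering observation. If $D\subseteq G$ is nonempty and $R$ is a maximal set for which the translates $x+D$, $x\in R$, are disjoint, then
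\begin{equation}\label{ruzsa}
G=R+D+D\qquad\text{and}\qquad|R|\leq|G|/|D|.
\end{equation}
One element of $R$ may be prescribed in advance.

\begin{lemma}\label{spread}
If $h\colon G\to H$ is $(k,r)$-linear, and its restriction to a set $D$ of density at least $e^{-k}$ is $(k,r)$-small, then $h$ is $(5k,4r)$-small.
\end{lemma}

\begin{proof}
Combine~\eqref{ruzsa} with the identity
\[ h(x+d+d')=h(x)+h(d)+h(d')+\partial h(d,d')+\partial h(x,d+d').\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{halve}]
Set
\[ \theta_1\coloneqq\frac1{144C_0^2},\qquad A\coloneqq A(\theta_1),\qquad\theta_2\coloneqq\frac1{4C_0^2A},\qquad k_0\coloneqq8C_0. \]
All of these are absolute constants. Proposition~\ref{radius} with parameter $\theta_1$, followed by Lemma~\ref{bsg}, gives a $(C_0Ak,C_0\theta_1r)$-linear map $g$ on $G$. On a set of density $e^{-O(k)}$ the map $f+g$ is $(0,O(r))$-small. By Lemma~\ref{spread} it is $(O(k),O(r))$-small on $G$.

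Next apply Proposition~\ref{density} to $g$ with parameter $\theta_2$, and use Lemma~\ref{bsg} again. We obtain a $(k',r')$-linear map $f'$ on a subspace $V$ of codimension $O(k)$, where
\[ k'=C_0(\theta_2C_0Ak+2)\leq k/2,\qquad r'=72C_0^2\theta_1r=r/2. \]
Extend $f'$ to $G$ by composing with a linear projection onto $V$; this preserves $(k',r')$-linearity. The map $g+f'$ is $(O(k),O(r))$-small on a subset of $V$ whose density in $G$ is $e^{-O(k)}$. Lemma~\ref{spread} shows that it is $(O(k),O(r))$-small on $G$, and hence so is $f+f'$.
\end{proof}

\subsubsection*{Some examples}
The following informal discussion is not needed for the proofs. Suppose first that $f$ is a linear map plus independent random errors of weight $r/3$, with $m$ much larger than $r$. The linear map is recovered at $z$ by a vote, in each coordinate, among the values $f(u)+f(u+z)$. If instead the errors fill a fixed set of $r$ coordinates, the vote there is useless, but we can afford to erase those coordinates.

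Now add to $f$ a random function with values in a subspace of size $K$. The voters $u$ fall into $K$ groups which disagree almost everywhere, and the vote must be held within one group. For three directions with $z_1+z_2+z_3=0$, the three chosen groups have only a small proportion of their voters in common, so it is not clear that their verdicts are consistent. In Section~\ref{sec-radius} we refine the groups until these common voters are representative of each group.

That refinement multiplies $k$ by a large constant. In Sections~\ref{sec-periodic} and~\ref{sec-density} we recover the loss by adding just two independent variables, so that the errors grow only by an absolute factor.

\section{Decreasing the radius}\label{sec-radius}

Here we prove Proposition~\ref{radius}. The coordinates to be erased will be found by dependent random choice. The lemma below is an elementary, approximate analogue for sets of~\cite[Proposition 1.3]{gp}.

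\begin{lemma}\label{intersect}
Let $E\subseteq G\times G$ have density $\alpha>0$, let $Q(a),Q'(b)$ be sets of size at most $s$ for $a,b\in G$, and let $M$ be a positive integer. Then there is a set $J$ with $|J|\leq Ms$ such that the pairs $(a,b)\in E$ satisfying
\[ |(Q(a)\cap Q'(b))\setminus J|\leq 2s/M \]
have density at least $\alpha^{M+1}/2$ in $G\times G$.
\end{lemma}

\begin{proof}
Consider the tuples $(a,b_0,\dots,b_M)$ with every $(a,b_i)$ in $E$. By convexity they have density at least $\alpha^{M+1}$. For each tuple, the $M+1$ sets
\[ (Q(a)\cap Q'(b_i))\setminus\bigcup_{l\neq i}Q'(b_l) \]
are disjoint subsets of $Q(a)$. By symmetry, the one with $i=0$ has average size at most $s/(M+1)$, so it has size at most $2s/M$ for at least half of the tuples. Fix $b_1,\dots,b_M$ by averaging, and let $J\coloneqq Q'(b_1)\cup\dots\cup Q'(b_M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{radius}]
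By a \emph{labelling} we mean a map $\ell$ from $G\times G$ to a finite set $\mathcal L$, together with a map $t\colon\mathcal L\to H$, such that
\begin{equation}\label{label}
|f(u)+f(u+z)+f(z)+t(\ell(z,u))|\leq r\qquad\text{for all }z,u\in G.
\end{equation}
By hypothesis there is a labelling with $|\mathcal L|\leq e^k$.

For a nonempty cell $\{u:\ell(z,u)=l\}$, let $p_j^{z,l}$ be the distribution of the $j$th coordinate of $f(u)+f(u+z)$ when $u$ is uniform in the cell. The quantity $1-\|p_j^{z,l}\|_2^2$ is the probability that two independent samples differ in that coordinate. Hence, by~\eqref{label},
\begin{equation}\label{impurity}
\sum_{j=1}^m\bigl(1-\|p_j^{z,l}\|_2^2\bigr)\leq2r.
\end{equation}
Let $\Phi(\ell)\in[0,2r]$ be the mean of the left-hand side when $z,u$ are uniform and $l=\ell(z,u)$.

For each $h\in G$, the formula
\[ \ell^h(z,u)\coloneqq\bigl(\ell(z,u),\,\ell(h,u+z),\,\ell(z+h,u+z+h)\bigr) \]
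defines a labelling with $|\mathcal L|^3$ labels, with $t$ applied to the first entry. Put $\varepsilon\coloneqq\theta/4800$. As long as some $h$ has $\Phi(\ell^h)<\Phi(\ell)-\varepsilon r$, replace $\ell$ by $\ell^h$. This happens at most $2/\varepsilon$ times, so we arrive at a labelling with
\begin{equation}\label{stable-label}
|\mathcal L|\leq\exp(3^{2/\varepsilon}k),\qquad\Phi(\ell)-\E_h\Phi(\ell^h)\leq\varepsilon r.
\end{equation}

Let $u_1,u_2,u_3$ be independent and uniform in $G$. With indices taken modulo $3$, set
\[ z_i\coloneqq u_i+u_{i+1},\qquad l_i\coloneqq\ell(z_i,u_i),\qquad Y_i\coloneqq f(u_i)+f(u_{i+1}). \]
Then $z_1+z_2+z_3=0$ and $Y_1+Y_2+Y_3=0$. The distribution of $(Y_i)_j$ given $(z_i,l_i)$ is $p_{ij}\coloneqq p_j^{z_i,l_i}$. Let $q_{ij}$ be its distribution given
\[ \omega\coloneqq(z_1,z_2,z_3,l_1,l_2,l_3). \]
The variables $z_1,z_2,u_1$ are independent and uniform, and when $z_2=h$ we have $(l_1,l_2,l_3)=\ell^h(z_1,u_1)$. As $p_{1j}$ is a conditional expectation of $q_{1j}$, it follows from~\eqref{stable-label} that
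\[ \E\sum_j\|q_{1j}-p_{1j}\|_2^2=\E\sum_j\bigl(\|q_{1j}\|_2^2-\|p_{1j}\|_2^2\bigr)=\Phi(\ell)-\E_h\Phi(\ell^h)\leq\varepsilon r. \]
By cyclic symmetry the same holds for $i=2,3$.

Call a coordinate $j$ \emph{unstable} for $\omega$ if $\|q_{ij}-p_{ij}\|_2>1/20$ for some $i$. The expected number of unstable coordinates is at most $1200\varepsilon r$. So with probability at least $1/2$ there are at most $\theta r/2$ of them, in which case we call $\omega$ \emph{good}. At least half of the pairs $(z_1,z_2)$ occur in some good $\omega$. By the pigeonhole principle we may therefore fix the labels $l_1,l_2,l_3$ so that the set $E$ of triples $(z_1,z_2,z_3)$ which form a good $\omega$ with these labels has size at least $|G|^2/2|\mathcal L|^3$.

Now we hold the vote. Let $F_i(z)_j$ be a most likely value for $p_j^{z,l_i}$, and let $Q_i(z)$ be the set of $j$ for which this value has probability less than $9/10$. If the cell is empty, put $F_i(z)\coloneqq f(z)+t(l_i)$ and $Q_i(z)\coloneqq\emptyset$. Since $\|p\|_2^2\leq\max p$ for any distribution $p$, inequality~\eqref{impurity} gives $|Q_i(z)|\leq20r$. In any coordinate where $F_i(z)$ differs from $f(z)+t(l_i)$, so does $f(u)+f(u+z)$ for at least half of the $u$ in the cell. Thus~\eqref{label} gives
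\begin{equation}\label{vote-close}
|F_i(z)+f(z)+t(l_i)|\leq2r.
\end{equation}

Let $(z_1,z_2,z_3)\in E$. We claim that $F_1(z_1)+F_2(z_2)+F_3(z_3)$ vanishes in each coordinate $j$ that is not unstable and lies in at most one of the sets $Q_i(z_i)$. By symmetry, suppose that $j\notin Q_2(z_2)\cup Q_3(z_3)$. Given $\omega$, each of the events $(Y_2)_j=F_2(z_2)_j$ and $(Y_3)_j=F_3(z_3)_j$ has probability at least $17/20$. Since $Y_1=Y_2+Y_3$, the value $F_2(z_2)_j+F_3(z_3)_j$ has probability at least $14/20$ under $q_{1j}$, and hence at least $13/20$ under $p_{1j}$. It must therefore equal $F_1(z_1)_j$, as claimed.

Finally, let $M\coloneqq\lceil240/\theta\rceil$. Any two of the $z_i$ determine the third, so we may apply Lemma~\ref{intersect} three times in succession, with $s=20r$, once for each pair of indices. We obtain a set $J$ of at most $60Mr$ coordinates and at least $e^{-O_\theta(k)}|G|^2$ triples in $E$ for which at most $120r/M\leq\theta r/2$ coordinates outside $J$ lie in two of the sets $Q_i(z_i)$. Redefine each $F_i$ to be zero in the coordinates of $J$. For these triples we then have
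\[ |F_1(z_1)+F_2(z_2)+F_3(z_3)|\leq\theta r. \]
By~\eqref{vote-close}, the range of $F_1+f$ lies in one ball of radius $(2+60M)r$.
\end{proof}

\section{Periodicity lemma}\label{sec-periodic}

For a subspace $V\leq G$, let $\pi_V$ be the quotient map and put $c(V)\coloneqq\log[G:V]$. We measure the failure of a $G$-valued random variable $X$ to be $V$-periodic, given another random variable $Z$, by
\[ \delta_V[X|Z]\coloneqq\ent{X+U_V|Z}-\ent{X|Z}=\log|V|-\ent{X|\pi_V(X),Z}. \]
We omit $Z$ when it is constant, so that $\delta_G[X]=\log|G|-\ent X$. The quantity $\delta_V$ is nonnegative, and further conditioning can only increase it. For independent $X,Y$ we have (see Appendix~\ref{app-entropy})
\begin{align}
\delta_{V+V'}[X]&=\delta_{V'}[X]+\delta_V[X+U_{V'}],\label{d1}\\
\delta_V[X+Y]&\leq\delta_V[X],\label{d2}\\
\delta_V[X+U_{V'}]&\leq\log[V+V':V'].\label{d3}
\end{align}
In particular $\delta_V$ is increasing and subadditive in $V$, and
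\begin{equation}\label{d4}
\delta_V[X]\leq\delta_{V'}[X]+\delta_V[X+U_{V'}].
\end{equation}

The aim of this section is the following statement, which makes no reference to the Hamming metric.

\begin{proposition}\label{periodic}
For each $\theta>0$ there is $L$, depending only on $\theta$, with the following property. If $X,Y$ are independent $G$-valued random variables and $k=\delta_G[X]+\delta_G[Y]$, then there is a subspace $V$ with $c(V)\leq Lk$ and $\delta_V[X+Y]\leq\theta k$.
\end{proposition}

The proof will produce subspaces that depend on two independent conditionings. We first show that these can be replaced by a single subspace.

\begin{lemma}\label{single}
Let $(X,Z)$ and $(Y,Z')$ be independent pairs, with $X,Y$ taking values in $G$. For each value $(z,z')$ let $V_{z,z'}\leq G$, and let $\Delta$ be the mean of $\delta_{V_{z,z'}}[(X+Y|Z=z,Z'=z')]$. Suppose that
\[ \delta_G[X|Z]+\delta_G[Y|Z']\leq\kappa,\qquad\E\,c(V_{Z,Z'})\leq\kappa, \]
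where $\kappa>0$. Then for each $0<\varepsilon\leq1$ there is a subspace $V$ with
\[ c(V)\leq4\kappa/\varepsilon^3,\qquad\delta_V[X+Y|Z,Z']\leq\Delta+4\varepsilon\kappa. \]
\end{lemma}

\begin{proof}
Write $X_z$, $Y_{z'}$ for the conditioned variables. Let $A_z$ be a subspace minimizing $\delta_A[X_z]+\varepsilon c(A)$, and define $B_{z'}$ from $Y_{z'}$ in the same way. Comparison with $G$ shows that $\E\,c(A_Z)$ and $\E\,c(B_{Z'})$ are at most $\kappa/\varepsilon$. For any subspace $W$, comparison with $A_z\cap W$ and~\eqref{d1} give
\[ \delta_{A_z}[X_z+U_{A_z\cap W}]=\delta_{A_z}[X_z]-\delta_{A_z\cap W}[X_z]\leq\varepsilon c(W). \]
Put $T\coloneqq X_z+Y_{z'}$. By~\eqref{d2} we have $\delta_{A_z}[T+U_W]\leq\varepsilon c(W)$, and the same bound holds for $B_{z'}$. Taking $W=V_{z,z'}$ and using~\eqref{d4} and subadditivity, we get
\begin{equation}\label{local}
\delta_{A_z+B_{z'}}[T]\leq\delta_{V_{z,z'}}[T]+2\varepsilon c(V_{z,z'}).
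\end{equation}

Let $V_i$ be the intersection of $i$ fresh independent copies of $B_{Z'}$, with $V_0=G$, and put $a_i\coloneqq\E\,c(V_i+A_Z)$. This sequence increases and lies in $[0,\kappa/\varepsilon]$. Hence $a_{i+1}-a_i\leq\varepsilon\kappa$ for some $i\leq\varepsilon^{-2}$. Any three subspaces satisfy
\[ [V+A+B:A+B]\leq[V+A:(V\cap B)+A]. \]
Since $Z$ and $Z'$ are independent, it follows that
\[ \E\log[V_i+A_Z+B_{Z'}:A_Z+B_{Z'}]\leq a_{i+1}-a_i\leq\varepsilon\kappa. \]
Also $\E\,c(V_i)\leq\kappa/\varepsilon^3$. By Markov's inequality, some value $V$ of $V_i$ has $c(V)\leq4\kappa/\varepsilon^3$ and
\[ \E\log[V+A_Z+B_{Z'}:A_Z+B_{Z'}]\leq2\varepsilon\kappa. \]
Apply~\eqref{d4} and~\eqref{d3} with $V'=A_z+B_{z'}$, insert~\eqref{local}, and average.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{periodic}]
By~\eqref{d2}, the statement holds for $\theta=1/2$ with $V=G$. It is enough to show that if it holds for some $\theta\leq1/2$, with constant $L$, then it holds for $0.99\theta$. We may assume $k>0$. Set
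\[ \gamma\coloneqq\frac\theta{300},\qquad L'\coloneqq\max(2L,73),\qquad\varepsilon\coloneqq\frac\gamma{8L'},\qquad\eta\coloneqq\frac{\gamma\varepsilon^3}{8L'}. \]
Let $X_1,X_2$ be copies of $X$ and $Y_1,Y_2$ copies of $Y$, all independent. Choose a subspace $W$ minimizing
\[ \tau(W)\coloneqq\delta_W[X_1]+\delta_W[X_1|X_1+Y_2]+\delta_W[X_1|X_1+X_2]+\eta c(W). \]
The chain rule gives $\tau(G)\leq4k$, so $c(W)\leq4k/\eta$. Write $\pi=\pi_W$ and
\[ P\coloneqq(\pi X_1,\pi X_2,\pi Y_1,\pi Y_2),\qquad d\coloneqq\delta_W[X_1+Y_1|P]. \]
Since $\delta_W[X+Y]\leq d$, it remains to prove that $d\leq0.99\theta k$.

\smallskip\noindent\emph{A consequence of minimality.}
We consider four choices of independent pairs $(X',Z)$, $(Y',Z')$. The first two are
\begin{equation}\label{sums}
\begin{aligned}
X'&=X_1+Y_2,&Z&=(\pi X_1,\pi Y_2),\\
Y'&=Y_1+X_2,&Z'&=(\pi Y_1,\pi X_2),
\end{aligned}
\end{equation}
and
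\begin{equation}\label{fibres}
\begin{aligned}
X'&=X_1,&Z&=(X_1+Y_2,\pi X_1),\\
Y'&=Y_1,&Z'&=(Y_1+X_2,\pi Y_1).
\end{aligned}
\end{equation}
The other two are obtained by interchanging $X_2$ and $Y_2$. In each case the conditioned variables lie in cosets of $W$, and after translation we regard them as $W$-valued. By the chain rule, the values of $\delta_W[X'|Z]+\delta_W[Y'|Z']$ for~\eqref{sums} and for~\eqref{fibres} add up to
\begin{equation}\label{conserve}
2\delta_W[X]+2\delta_W[Y]\leq2k,
\end{equation}
and the same is true of the other two choices.

In all four cases, and for every $V\leq W$,
\begin{equation}\label{nogain}
\delta_W[X'+U_V|Z]\leq\eta\log[W:V].
\end{equation}
Indeed, each of the first three terms of $\tau$ is increasing in $W$, so by minimality each drops by at most $\eta\log[W:V]$ when $W$ is replaced by $V$. For~\eqref{fibres} and its counterpart, the left-hand side of~\eqref{nogain} is the drop in the second or third term, by~\eqref{d1}. For~\eqref{sums} and its counterpart, it is at most the drop in the first term, by~\eqref{d2}.

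Suppose now that we are given subspaces $V_{z,z'}\leq W$ with $\E\log[W:V_{Z,Z'}]\leq L'k$. Apply Lemma~\ref{single} inside $W$, with $\kappa=L'k$, and then use~\eqref{d4}, \eqref{d2} and~\eqref{nogain}. With $\Delta$ as in that lemma, we obtain
\begin{equation}\label{transfer}
\delta_W[X'+Y'|Z,Z']\leq\Delta+4\varepsilon L'k+4\eta L'k/\varepsilon^3=\Delta+\gamma k.
\end{equation}

\smallskip\noindent\emph{Sums and fibres.}
Put $S\coloneqq X_1+X_2+Y_1+Y_2$ and
\[ T_1\coloneqq X_1+Y_1,\qquad T_2\coloneqq X_2+Y_1,\qquad T_3\coloneqq X_1+X_2. \]
The pair $(T_1,S)$ carries the same information as $(X_1+Y_1,X_2+Y_2)$, so $2d=\delta_W[S|P]+\delta_W[T_1|S,P]$. Therefore
\[ 2d+\I{T_1:T_2|S,P}=\delta_W[S|P]+\delta_W[T_1|T_2,S,P]. \]
The two terms on the right are the values of $\delta_W[X'+Y'|Z,Z']$ for~\eqref{sums} and~\eqref{fibres}. For each of these choices, and each $(z,z')$, take $V_{z,z'}$ from the case $\theta$ of the proposition. Their mean logarithmic index in $W$ is at most $2Lk$. So~\eqref{transfer} and~\eqref{conserve} bound the right-hand side by $2\theta k+2\gamma k$.

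The other two choices give the same estimate for $2d+\I{T_1:T_3|S,P}$. Interchanging $X_1$ and $X_2$ shows that $\I{T_2:T_3|S,P}=\I{T_1:T_3|S,P}$. Thus
\begin{equation}\label{info}
I\coloneqq\sum_{i<j}\I{T_i:T_j|S,P}\leq6(\theta k-d)+6\gamma k.
\end{equation}

\smallskip\noindent\emph{Endgame.}
Take the choice~\eqref{fibres}, for which conditioning on $(Z,Z')$ is the same as conditioning on $(T_2,S,P)$. For each value $(z,z')$, let $T_{z,z'}$ be the conditioned variable $T_1$, and let $d_{z,z'}$ be its Ruzsa distance from the conditioned variable $T_3$. Since $T_1+T_2+T_3=0$, Lemma~\ref{ent-bsg}, applied conditionally on $(S,P)$, gives $\E\,d_{Z,Z'}\leq I$.

By Theorem~\ref{pfr} and~\eqref{near-subspace}, there are subspaces $V_{z,z'}\leq W$ with
\[ \delta_{V_{z,z'}}[T_{z,z'}]\leq12d_{z,z'},\qquad\log[W:V_{z,z'}]\leq\delta_W[T_{z,z'}]+12d_{z,z'}. \]
By~\eqref{d2}, the mean of $\delta_W[T_{z,z'}]$ is at most $\delta_W[X_1|X_1+Y_2]\leq k$. By~\eqref{info}, $12I\leq72k$. Hence the mean logarithmic index is at most $L'k$, and~\eqref{transfer} applies. It gives
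\[ d\leq\delta_W[T_1|T_2,S,P]\leq12I+\gamma k\leq72(\theta k-d)+73\gamma k. \]
It follows that $d\leq(\frac{72}{73}\theta+\gamma)k\leq0.99\theta k$.
\end{proof}

\section{Increasing the density}\label{sec-density}

It remains to prove Proposition~\ref{density}. We need a short linear summary of a vector which identifies a nearby centre despite the errors. The construction is that of Kushilevitz, Ostrovsky and Rabani~\cite{kor}.

\begin{lemma}\label{sketch}
Let $T\subseteq H$ be nonempty and let $r\geq0$. There is a random pair of maps $\lambda\colon H\to\F_2^s$ and $\rho\colon\F_2^s\to T$, with $\lambda$ linear and $s=O(\log2|T|)$, such that each $y\in T+B(r)$ satisfies
\[ \P\bigl(|\rho(\lambda y)+y|\leq8r\bigr)\geq0.99. \]
\end{lemma}

\begin{proof}
Let $p\coloneqq\min(1,1/8r)$, with $p=1$ if $r=0$. Select each coordinate independently with probability $p$. Let $\xi(y)$ be the sum of $\xi_j(y_j)$ over the selected $j$, where the $\xi_j$ are independent uniform linear forms on the $H_j$. Then
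\[ \P(\xi(y)=1)=\tfrac12\bigl(1-(1-p)^{|y|}\bigr). \]
This is at most $1/16$ if $|y|\leq r$, and at least $5/16$ if $|y|>8r$.

Let $\lambda$ consist of $s$ independent copies of $\xi$. Let $\rho(v)$ be some $t\in T$ with $|v+\lambda t|\leq3s/16$ if there is one, and an arbitrary element of $T$ otherwise. Given $y$, fix a centre within $r$ of it. The conclusion can fail only if this centre does not pass the test, or if a centre further than $8r$ from $y$ does. By Hoeffding's inequality the probability of this is at most $|T|e^{-s/32}$. Take $s=\lceil32\log(100|T|)\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{density}]
Let $\partial f$ take values in $T_0+B(r)$, with $|T_0|\leq e^k$. Apply Lemma~\ref{sketch} to $T\coloneqq T_0\cup(T_0+T_0+T_0)$ with radius $3r$. Thus $s=O(k)$.

Let $X_1,\dots,X_4$ be independent and uniform in $G$, and set
\[ Y_1\coloneqq X_1+X_2,\qquad Y_2\coloneqq X_3+X_4. \]
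Each of the three vectors
\begin{gather*}
f(X_1)+f(X_2)+f(Y_1),\qquad f(X_3)+f(X_4)+f(Y_2),\\
f(X_1)+f(X_2)+f(X_3)+f(X_4)+f(Y_1+Y_2)
\end{gather*}
lies in $T+B(3r)$. We may therefore fix $\lambda,\rho$ so that, with probability at least $0.97$, all three vectors $y$ satisfy $|\rho(\lambda y)+y|\leq24r$. Call this event \emph{success}.

The values $v_i\coloneqq\lambda f(X_i)$ satisfy
\[ \sum_i\delta_G[X_i|v_i]=\sum_i\ent{v_i}\leq4s\log2\leq3s. \]
By Markov's inequality we can fix $v_1,\dots,v_4$ so that, after conditioning on them, success has probability at least $0.9$ and $\sum_i\delta_G[X_i]\leq9s$. From now on we work with the conditioned variables, which are still independent. Define
\begin{align*}
\tilde F_1(y)&\coloneqq f(y)+\rho(v_1+v_2+\lambda f(y)),\\
\tilde F_2(y)&\coloneqq f(y)+\rho(v_3+v_4+\lambda f(y)),\\
\tilde F_3(y)&\coloneqq f(y)+\rho(v_1+v_2+v_3+v_4+\lambda f(y)).
\end{align*}
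On success, $\tilde F_1(Y_1)$, $\tilde F_2(Y_2)$ and $\tilde F_3(Y_1+Y_2)$ are within $24r$ of $f(X_1)+f(X_2)$, $f(X_3)+f(X_4)$ and $\sum_if(X_i)$ respectively. Hence, with probability at least $0.9$,
\begin{equation}\label{success}
|\tilde F_1(Y_1)+\tilde F_2(Y_2)+\tilde F_3(Y_1+Y_2)|\leq72r.
\end{equation}

Since $s=O(k)$, we can choose $\theta'$, depending only on $\theta$, with $36\theta's\leq\theta k$. Apply Proposition~\ref{periodic} with parameter $\theta'$ to $(X_1,X_2)$ and to $(X_3,X_4)$, and let $V$ be the intersection of the two subspaces. Then $c(V)=O_\theta(k)$ and
\[ \delta_V[Y_1]+\delta_V[Y_2]\leq9\theta's\leq\theta k/4. \]
By Markov's inequality there are cosets $a+V$ and $b+V$ such that, conditionally on $Y_1\in a+V$ and $Y_2\in b+V$, inequality~\eqref{success} holds with probability at least $1/2$ and
\[ \ent{Y_1,Y_2}\geq2\log|V|-\theta k/2. \]
By~\eqref{large-set}, the pairs satisfying~\eqref{success} have density at least $e^{-\theta k-2}$ in $(a+V)\times(b+V)$. In other words, the maps
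\[ F_1(x)\coloneqq\tilde F_1(a+x),\quad F_2(x)\coloneqq\tilde F_2(b+x),\quad F_3(x)\coloneqq\tilde F_3(a+b+x) \]
form a $(\theta k+2,72r)$-additive triple on $V$. Finally, $F_1+f|_V$ takes values in $f(a)+T+T_0+B(r)$, which is $(O(k),r)$-small.
\end{proof}

\appendix

\section{Entropy inequalities}\label{app-entropy}

The sum $U_V+U_{V'}$ is uniform on $V+V'$, and~\eqref{d1} follows by telescoping. Inequality~\eqref{d2} is the case $Z=U_V$ of the inequality of Kaimanovich--Vershik and Madiman,
\[ \ent{X+Y+Z}-\ent{X+Y}\leq\ent{X+Z}-\ent X, \]
valid for independent $X,Y,Z$ (see~\cite[Lemma A.1]{ggmt}). For~\eqref{d3}, write $U_{V+V'}$ as $U_{V'}$ plus a uniform element of a complement of $V'$ in $V+V'$.

Since $\ent{X+U_V}\geq\max(\ent X,\log|V|)$, the definition of the Ruzsa distance gives
\begin{equation}\label{near-subspace}
\delta_V[X]\leq2\dist X{U_V},\qquad\ent X-\log|V|\leq2\dist X{U_V}.
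\end{equation}

If $X$ takes values in a finite set $\Omega$, and lies in $E\subseteq\Omega$ with probability at least $1/2$, then conditioning on this event gives
\[ \ent X\leq\log2+\tfrac12\log|E|+\tfrac12\log|\Omega|. \]
Hence
\begin{equation}\label{large-set}
\log(|\Omega|/|E|)\leq2(\log|\Omega|-\ent X)+2.
\end{equation}

We use the entropic Balog--Szemer\'edi--Gowers lemma in the following form.

\begin{lemma}\label{ent-bsg}
If $T_1,T_2,T_3$ are $G$-valued and $T_1+T_2+T_3=0$, then
\[ \sum_t\P(T_2=t)\,\dist{(T_1|T_2=t)}{(T_3|T_2=t)}\leq\sum_{i<j}\I{T_i:T_j}. \]
\end{lemma}

\begin{proof}
By~\cite[Lemma A.2]{ggmt}, the left-hand side is at most
\[ 3\I{T_1:T_3}+2\ent{T_2}-\ent{T_1}-\ent{T_3}. \]
This equals the right-hand side, because the three joint entropies $\ent{T_i,T_j}$ coincide.
\end{proof}

\section{From the covering form to the one percent form}\label{app-bsg}

We first prove Lemma~\ref{bsg} by carrying errors through the usual path-counting arguments. We use two facts.

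The first is the lemma on paths of length three~\cite[Corollary 6.20]{tv}. If $E\subseteq V\times V$ has density at least $e^{-k}$, with $k\geq1$, then there are sets $A,A'\subseteq V$ of density $e^{-O(k)}$ with the following property: for every $(a,b)\in A\times A'$, at least $e^{-O(k)}|V|^2$ pairs $(a',b')$ have $(a,b'),(a',b'),(a',b)\in E$.

The second is a packing principle. Let $\nu$ be a random element of $H$. The set of $y$ with $\P(|\nu+y|\leq r)\geq\beta$ is covered by at most $1/\beta$ balls of radius $2r$. Indeed, the balls of radius $r$ about a maximal subset with mutual distances greater than $2r$ are disjoint.

\begin{proof}[Proof of Lemma~\ref{bsg}]
Let $E$ be the set of $(a,b)$ with
\[ |F_1(a)+F_2(b)+F_3(a+b)|\leq r, \]
and take $A,A'$ as above. Let $(a,b)\in A\times A'$ have sum $z$. Adding the three relations along a path shows that $F_1(a)+F_2(b)$ is within $3r$ of
\[ F_3(z_1)+F_3(z_2)+F_3(z+z_1+z_2) \]
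for a proportion $e^{-O(k)}$ of all $(z_1,z_2)\in V^2$. By packing, there are nonempty sets $W_z\subseteq H$ of size $e^{O(k)}$ such that
\[ F_1(a)+F_2(b)\in W_{a+b}+B(6r)\qquad(a\in A,\ b\in A'). \]

If $a,a'\in A$ have sum $z$, then $F_1(a)+F_1(a')\in W_x+W_{x+z}+B(12r)$ for every $x\in a+A'$. Apply packing to $\nu=w+w'$, where $x$ is uniform in $V$ and $w,w'$ are then chosen independently and uniformly from $W_x$ and $W_{x+z}$. We obtain nonempty sets $W'_z$ of size at most $N=e^{O(k)}$ such that
\[ F_1(a)+F_1(a')\in W'_{a+a'}+B(24r)\qquad(a,a'\in A). \]

Assign such a centre to each pair in $A^2$, and classify the pairs by their sum and their centre. There are at most $N|V|$ classes. So at least half of the pairs lie in classes of size at least $|A|^2/2N|V|=\beta|V|$, where $\beta=e^{-O(k)}$. Hence there are $a_0\in A$ and $D\subseteq A$, with $|D|\geq|A|/2$, such that $(a_0,d)$ lies in such a class for every $d\in D$.

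We claim that for each $s\in V$ the set
\[ \Bigl\{\sum_{i=1}^6F_1(d_i):d_i\in D,\ \sum_{i=1}^6d_i=s\Bigr\} \]
is $(O(k),O(r))$-small. Given $d_1,\dots,d_6$ with sum $s$, choose $(b_i,b_i')$ in the class of $(a_0,d_i)$. There are at least $(\beta|V|)^6$ ways to do this. Put $x_i\coloneqq b_i'+b_{i+1}$, with indices modulo $6$, so that $\sum_ix_i=s$. The six copies of $F_1(a_0)$ cancel, and regrouping gives
\[ \sum_iF_1(d_i)\in\sum_i\bigl(F_1(b_i')+F_1(b_{i+1})\bigr)+B(288r)\subseteq\sum_iW'_{x_i}+B(432r). \]
The choices are determined by $(x_1,\dots,x_5)$ and $b_1$. Thus this inclusion holds for a proportion at least $\beta^6$ of all $(x_1,\dots,x_6)$ with sum $s$. One more use of packing proves the claim.

Fix $d_0\in D$ and apply~\eqref{ruzsa} in $V$, with $d_0\in R$. For each $v\in V$ choose a representation $v=x+d+d'$ with $x\in R$ and $d,d'\in D$, taking $(x,d,d')=(d_0,d_0,v)$ when $v\in D$. Set $g(v)\coloneqq F_1(d)+F_1(d')$. Then $g+F_1$ is constant on $D$. Each value of $\partial g$ is a sum of six values of $F_1$ at points of $D$ whose sum lies in $R+R+R$. By the claim, $g$ is $(O(k),O(r))$-linear.
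\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The triple $(f,f,f)$ is $(1+\log K,r)$-additive. Apply Lemma~\ref{bsg}, then Theorem~\ref{cover}, and then the pigeonhole principle. We obtain a linear map $g$, a vector $t\in H$ and a set $D\subseteq G$ of density $(2K)^{-O(1)}$ on which
\[ |f(x)+g(x)+t|=O(r). \]
If $D\neq\{0\}$, some linear form $\xi$ equals $1$ on at least half of $D\setminus\{0\}$, and hence on at least a quarter of $D$. The linear map $x\mapsto g(x)+\xi(x)t$ then has the required property. If $D=\{0\}$, then $|G|\leq(2K)^{O(1)}$, and any linear map that agrees with $f$ at one nonzero point will do.
\end{proof}

\end{document}
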